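\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\hat 1}

\begin{document}

\title{Khovanov Homology for Stably Thin Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Burgos-Soto proved that the Khovanov complex of a non-split alternating tangle lies on a single diagonal. We drop the hypothesis that the tangle alternates, and assume only that the links built from it by alternating planar compositions are thin. For tangles with at most six ends we show that this is equivalent to coherent diagonality. For $2k\geq4$ ends it confines the mod $2$ complex to $2\lfloor k/2\rfloor-1$ diagonals, a number which is optimal for abstract complexes. We also construct an invariant of arbitrary complexes which is subadditive under planar composition. For at most ten ends it gives the exact rate at which the top diagonal of a link can grow with the number of copies of a tangle. Finally, we bound the number of diagonals of a tangle by a Turaev genus.
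\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Lee \cite{Lee} proved that the Khovanov homology \cite{Kho} of a non-split alternating link is \emph{thin}: it occupies two adjacent diagonals, or one diagonal in the reduced theory. Bar-Natan \cite{Bar1} assigned a complex $\Kh(T)$ to every tangle $T$. He showed in \cite{Bar2} that delooping and Gaussian elimination bring such a complex to a \emph{reduced form}, with no loops and no invertible entries. We call the summands of the reduced form its \emph{generators}. Unless we say otherwise, coefficients lie in a field $\F$.

Bar-Natan and Burgos-Soto \cite{BB} extended Lee's theorem to tangles, and we recall their result in the language of shadings. Take a disc with $2k\geq2$ marked boundary points, and colour the intervals between them alternately black and white. The $k$ black intervals are the \emph{nodes}. Every smoothing or tangle diagram in the disc inherits a checkerboard shading. The \emph{rotation number} $R(\sigma)$ of a smoothing is the Euler characteristic of its white part. A summand $\sigma\{q\}$ in homological degree $r$ has \emph{level}
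\[
\lambda=\tfrac12\bigl(q+R(\sigma)\bigr)-r,
\]
and the summands of one level form a \emph{diagonal}.

An \emph{alternating planar diagram} is a shaded planar arc diagram with at least one output node, in which the arcs and the boundaries of the input discs form a connected set. We shift the quantum grading of its output so that levels add. If it has one input, the output is a \emph{partial closure} of the input. A complex is \emph{coherently diagonal} if its generators and those of its partial closures all have the same level. Theorem 2 of \cite{BB} says that alternating planar diagrams preserve this property. It yields their main result, Theorem 1, which says that $\Kh(T)$ is diagonal, and indeed coherently so, when $T$ is non-split and alternating.

Our aim is to find the hypothesis on which this theorem really depends. Call a crossing \emph{good} if its $1$-smoothing joins its two black corners, and \emph{bad} otherwise. A connected diagram alternates exactly when one of its two shadings makes all crossings good. Let $\overline\Omega$ be the reflection of a complex $\Omega$ in a line of the plane. Thus $\overline{\Kh(T)}=\Kh(\overline T)$, where $\overline T$ is $T$ turned over. We regard a tangle with one node as a link with a basepoint.

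\begin{definition}
A shaded tangle $T$ is \emph{stably thin} if the reduced Khovanov homology is thin for every link obtained by filling an alternating planar diagram that has one output node with copies of $T$, copies of $\overline T$ and good crossings.
\end{definition}

Non-split alternating tangles are stably thin, by Lee's theorem. By \cite[Theorem 2]{BB}, so is every tangle whose complex is coherently diagonal. Hence no weaker hypothesis can imply coherent diagonality.

To state our results we need some numerical invariants. The black regions of a loop-free smoothing $\sigma$ partition the nodes into \emph{blocks}. We call $\sigma$ \emph{full} if no block is a singleton, and we then put
\[
\phi(\sigma)=\sum_{\text{blocks }B}\frac{|B|-2}{2}=\frac k2-\#\{\text{blocks}\}.
\]
Let $t(\Omega)$ be the highest level of a generator of $\Omega$, and $t_\sigma(\Omega)$ the highest level of a generator with smoothing $\sigma$. An empty maximum is $-\infty$. For a set $S$ of nodes, $\Omega_S$ is the result of closing off each node of $S$ with a cap. The dual $\Omega^\vee$ is obtained by exchanging the colours, reversing the arrows and negating the gradings, with the shift that negates levels.

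\begin{definition}
Let $0\leq\theta\leq1$. If $\Omega$ has one node, put $\mu_\theta(\Omega)=t(\Omega)$. Otherwise put
\[
\mu_\theta(\Omega)=\max_{\sigma\text{ full}}\bigl(t_\sigma(\Omega)-\theta\phi(\sigma)\bigr).
\]
Finally, let $\kappa_\theta(\Omega)=\max_S\mu_\theta(\Omega_S)$, where $S$ runs over the proper subsets of the set of nodes, the empty set included.
\end{definition}

These numbers can be read off from finitely many reduced forms. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be any shaded tangle with $2k\geq4$ ends.
\begin{enumerate}
\item[(a)] If $k\leq3$, then $\Kh(T)$ is coherently diagonal if and only if $T$ is stably thin.
\item[(b)] For every $k$, if $\F=\F_2$ and $T$ is stably thin, then the generators of $\Kh(T)$ lie within $2\lfloor k/2\rfloor-1$ consecutive diagonals.
\item[(c)] If $\kappa_1(\Kh(T))+\kappa_1(\Kh(T)^\vee)\leq0$, then $T$ is stably thin. The converse holds for $k\leq5$.
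\end{enumerate}
\end{theorem}

The proof combines an upper bound with two lower bounds. The upper bound is a composition theorem which assumes no diagonality of the inputs.

\begin{theorem}\label{thm:sub}
If $\Omega_1,\dots,\Omega_n$ are bounded complexes, $D$ is an alternating planar diagram and $0\leq\theta\leq1$, then
\[
\kappa_\theta\bigl(D(\Omega_1,\dots,\Omega_n)\bigr)\leq\kappa_\theta(\Omega_1)+\dots+\kappa_\theta(\Omega_n).
\]
\end{theorem}

The case $\theta=0$ contains \cite[Theorem 2]{BB}, and the statement is false for $\theta>1$. The case $\theta=1$ shows that a generator may leave the diagonal by as much as $\phi(\sigma)$ without making any link thick.

For the lower bounds, let $\tau_N(\Omega)$ be the largest value of $t(D(\Omega_1,\dots,\Omega_N))$, where $D$ is an alternating planar diagram with one output node and each $\Omega_i$ is $\Omega$ or $\overline\Omega$.

\begin{theorem}\label{thm:growth}
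Let $\Omega$ be a bounded complex with $k$ nodes, and let $N\geq2$ be even.
\begin{enumerate}
\item[(a)] For every $k$, we have $\tau_N(\Omega)\leq N\kappa_1(\Omega)$.
\item[(b)] If $k\leq5$, then $\tau_N(\Omega)\geq N\kappa_1(\Omega)-2$.
\item[(c)] If $k\geq2$ and $\F=\F_2$, then $\tau_N(\Omega)\geq N\bigl(t(\Omega)-\frac{k-2}2\bigr)-1$.
\end{enumerate}
\end{theorem}

For every $k\geq2$ there is a tangle for which the slopes in (a) and (c) agree, so both are sharp (Example \ref{ex:star}). There is also a complex with generators at both levels $\pm(\lfloor k/2\rfloor-1)$, all of whose one-node compositions lie at level $0$ (Example \ref{ex:cone}). So, for abstract complexes, the count in Theorem \ref{thm:main}(b) is optimal for every $k$, and Theorem \ref{thm:main}(a) fails for every $k\geq4$. We do not know whether it fails for the complex of an actual tangle, and we have no exact growth rate for $k\geq6$.

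Our last theorem locates the generators directly from a diagram. We fix the overall shift of $\Kh(T)$ so that the level of a state $s$, before delooping, is the number $\nu(s)$ of bad crossings which receive the $0$-smoothing. Let $s_0$ and $s_1$ be the all-$0$ and all-$1$ states. Call $s_i$ \emph{adequate} if no change of a single smoothing increases its number of loops.

\begin{theorem}\label{thm:states}
Let $T$ be a shaded tangle diagram in which every component of the projection meets the boundary. Over $\Z$, the complex $\Kh(T)$ is homotopy equivalent to one which has a single summand $s$, at level $\nu(s)$, for each loop-free state $s$. These levels lie between
\[
\lambda_-=\#\{\text{black loops of }s_1\}\quad\text{and}\quad
\lambda_+=\#\{\text{bad crossings}\}-\#\{\text{white loops of }s_0\},
\]
where a loop has the colour of the region just inside it. If $s_0$ is adequate, then over every field there is a generator at level $\lambda_+$, whose smoothing is $s_0$ with its loops erased. The same holds for $s_1$ and $\lambda_-$.
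\end{theorem}

With no bad crossings this is \cite[Theorem 1]{BB}, together with a count of the generators. For a link, $\lambda_+-\lambda_-$ is the Turaev genus of the diagram. In that case the bound is due to Manturov \cite{Man} and to Champanerkar, Kofman and Stoltzfus \cite{CKS}, and its sharpness to Abe \cite{Abe}. Our proof adapts the spanning tree argument of \cite{CK,Weh}.

The closest earlier work on Theorem \ref{thm:main} is that of Kotelskiy, Watson and Zibrowius \cite{KWZ}, who use immersed curves to decide when the union of two four-ended tangles is thin. We use different tools. These are the two-strand projector of Cooper and Krushkal \cite{CoK} and Rozansky \cite{Roz}, Roberts' twisting of the differential by dots \cite{Rob}, and the Tate complex of an involution, as in \cite{LT,LW}.

Section \ref{sec:local} sets up the local theory, and Section \ref{sec:states} proves Theorem \ref{thm:states}. Section \ref{sec:basic} studies the effect of the basic operators on $\kappa_\theta$, which leads to the proof of Theorem \ref{thm:sub} in Section \ref{sec:sub}. Theorem \ref{thm:growth} is proved in Section \ref{sec:growth}. Section \ref{sec:thin} contains the proof of Theorem \ref{thm:main} and the examples.

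\section{The local theory: levels and generators}\label{sec:local}

We work in the category of dotted cobordisms of \cite{Bar2,BB}, where two dots on one component give zero. Levels are taken to be integers. Complexes are bounded, except for those containing the projector of Section \ref{sec:basic}, which are bounded below and finite in each degree.

For any shaded planar arc diagram $D$, connected or not, additivity of the Euler characteristic gives a constant $R_D$ with $R(D(\sigma_1,\dots,\sigma_n))=R_D+\sum R(\sigma_i)$. We build the shift $\{-R_D\}$ into $D$, so that levels add. Duality and reflection are compatible with these operators.

Delooping replaces a loop by two summands, labelled $1$ and $x$, with quantum shifts $+1$ and $-1$. The level changes as follows.
\begin{equation}\label{eq:loops}
\begin{array}{c|cc}
&1&x\\ \hline
\text{black loop}&+1&0\\
\text{white loop}&0&-1
\end{array}
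\end{equation}

The morphisms between two loop-free smoothings have a basis of \emph{basic} cobordisms, which are disjoint unions of discs with at most one dot each. Apart from the identities, they have negative degree. So in a differential, a basic cobordism $\sigma\{q\}\to\sigma'\{q'\}$ is either an identity or has $q'>q$.

Given $\Omega$ and a loop-free $\sigma$, deloop $\Omega$, and keep only the summands with smoothing $\sigma$ and the coefficients of the identities between them. This gives a complex of vector spaces $V_\sigma(\Omega)$, whose differential preserves $q$ and lowers the level by one. The functor $V_\sigma$ is additive, so it preserves homotopy equivalences, and its differential vanishes on a reduced form. Hence the generators of $\Omega$ with smoothing $\sigma$ form a basis of the homology of $V_\sigma(\Omega)$. In particular, $t_\sigma(\Omega)$ is the top level of this homology.

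We will often use the following consequence. If $\Omega$ has a filtration by subcomplexes which is split and finite in each degree, then $t_\sigma(\Omega)$ is at most the maximum of $t_\sigma$ over the successive quotients. For example, we may put an input of a planar diagram in reduced form, filter it by homological degree, and estimate one generator at a time.

By \cite[Proposition 4.2]{BB}, every alternating planar diagram is a composite of \emph{basic operators}. These are of three kinds:
\begin{itemize}
\item a black cap $\Omega\mapsto\Omega_{\{i\}}$, which removes a node;
\item a white cap $W$, which closes off the white interval between two adjacent nodes and merges them into one node;
\item a binary operator $W(\Omega'\sqcup\Omega'')$, which places two complexes side by side on a white background and merges a node of each.
\end{itemize}
We write $\one$ for the loop-free smoothing with a single block.

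\begin{lemma}\label{lem:caps}
Let $\Omega$ be a bounded complex.
\begin{enumerate}
\item[(a)] $t(\Omega)\leq\kappa_0(\Omega)$.
\item[(b)] Some sequence of white caps, possibly empty, turns $\Omega$ into a complex $\Omega'$ with $t_{\one}(\Omega')=t(\Omega)$.
\item[(c)] If $\Omega$ has one node, then capping that node gives a complex of vector spaces whose homology has top level $t(\Omega)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\Omega$ is reduced and nonzero, and put $m=t(\Omega)$. Among the generators of level $m$, let $u$ have the least homological degree and $v$ the greatest. Note that a cap creates at most one loop in each generator.

(a) If $\Omega$ has one node or $u$ is full, there is nothing to prove. Otherwise cap a singleton $i$ of $u$. The summand $u\otimes x$ has level $m$. It is a cycle in the relevant complex $V_\sigma(\Omega_{\{i\}})$, because every summand that it maps to has a larger quantum shift. A summand of level $m+1$ has the form $u'\otimes1$ with $u'$ of level $m$, and by the choice of $u$ there is none in the preceding degree. So $t(\Omega_{\{i\}})\geq m$, and we conclude by induction on the number of nodes.

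(b) If the smoothing of $v$ is not $\one$, apply $W$ to two adjacent nodes which lie in different blocks of $v$. Only white loops are created, so no level exceeds $m$, and $Wv$ is not a boundary. By the quantum grading, its differential can only involve summands $v'\otimes x$ of level $m-1$. Such a $v'$ would have level $m$ and a greater degree than $v$. So $Wv$ is a cycle and $t(W\Omega)=m$. Now repeat the argument with $W\Omega$.

(c) The entries of the differential of $\Omega$ are multiples of a dot, and join generators of equal level. So no entry leaves $v$. Hence $v\otimes1$ is a cycle, and it lies at the highest level present, which is $m+1$.
\end{proof}

A \emph{closed diagram} is a shaded arc diagram on the sphere with complexes in its input discs. Removing a small disc around a basepoint on an arc turns it into a complex with one node. For that complex, $V_{\one}$ is the usual reduced Khovanov complex, in which the marked circle is always labelled $x$. The level is then the diagonal grading $q/2-r$, up to a constant. By (\ref{eq:loops}), a labelled state has level
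\begin{equation}\label{eq:closed}
\sum(\text{levels of the inputs})+\#\{\text{labels }1\}-\#\{\text{white regions}\}+1.
\end{equation}
The same formula grades the unreduced complex and does not mention the basepoint. So by Lemma \ref{lem:caps}(c), \emph{for a closed diagram with bounded inputs, $t$ does not depend on the basepoint}.

A connected sum corresponds to a tensor product of reduced complexes, so $t$ is additive under connected sum. If a closed diagram $L$ with bounded inputs has connected components $L_1,\dots,L_c$, then
\begin{equation}\label{eq:split}
t(L)\leq t(L_1)+\dots+t(L_c)+c-1.
\end{equation}
Indeed, an innermost component without the basepoint is the closure of a complex with one node. Each generator of that complex closes up to a loop, which raises the level by at most one.

\section{Loop-free states: proof of Theorem \ref{thm:states}}\label{sec:states}

\begin{proof}
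We prove the first statement by induction on the number of crossings. It is clear when there are none. Suppose that there is a crossing for which both smoothings leave every component of the projection attached to the boundary. Then $\Kh(T)$ is a cone between the suitably shifted complexes of the two smaller diagrams, and the statement follows.

Suppose that there is no such crossing. For a crossing $c$, let $Z_c$ be the part of the projection that is cut off from the boundary when $c$ is deleted. It is nonempty, and $Z_{c'}\subsetneq Z_c$ whenever $c'\in Z_c$. So a minimal $Z_c$ contains no crossing, and then $c$ is a kink.

One smoothing of this kink has a loop, and the loop-free states all use the other one. Let $a$ be the local level of the latter, which is $0$ or $1$. After delooping, the kink has three summands. By (\ref{eq:loops}), their levels are $a,a,a+1$ if the loop is in the $0$-smoothing, and $a,a,a-1$ if it is in the $1$-smoothing. The first Reidemeister move cancels two summands of adjacent levels \cite{Bar2}, and so leaves one of level $a$. This completes the induction.

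For the range of levels, form the graph whose vertices are the black regions of $T$ and whose edges are the crossings. A state corresponds to the spanning subgraph of those crossings at which it joins the black corners. The number of its white loops is the first Betti number of this subgraph. Its black loops correspond to the components which miss the boundary. The bad edges form the subgraph of $s_0$, and the good edges form that of $s_1$.

A loop-free state $s$ is therefore a forest whose components all meet the boundary, and $\nu(s)$ counts its bad edges. A forest has at most $\lambda_+$ bad edges. It needs at least $\lambda_-$ of them to join all components of the good subgraph to the boundary.

Finally, label every loop of $s_0$ by $x$. This summand has level $\lambda_+$ and lies in the least homological degree, so it is not a boundary. If $s_0$ is adequate, each saddle leaving it merges two loops, merges a loop into an arc, or joins two different arcs. The result is zero, a dot, or a change of smoothing, respectively. So the summand is a cycle in $V_\sigma$. The statement for $s_1$ follows by duality.
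\end{proof}

\section{The effect of the basic operators}\label{sec:basic}

Throughout this section we fix $\theta\in[0,1]$ and write $\mu$ and $\kappa$ for $\mu_\theta$ and $\kappa_\theta$.

There are two loop-free smoothings with two nodes: the black band $I$ and the cut band $e$. Let $x_1$ and $x_2$ be the dots on the two arcs of $e$, and let $s$ denote a saddle. The two-strand projector is the complex
\[
P:\qquad I\xrightarrow{\ s\ }e\xrightarrow{x_1-x_2}e\xrightarrow{x_1+x_2}e\xrightarrow{x_1-x_2}\cdots.
\]
We place $I$ in degree $0$ and at level $0$. Every $e$ then has level $-1$. We need two standard facts \cite{CoK,Roz}. First, $P$ becomes contractible when either of its nodes is capped. Second, the truncation of $P$ to degrees at most $n$ is homotopy equivalent to the complex of $n$ bad crossings in series, with its levels lowered by $n$.

Let $P_i\Omega$ be the result of attaching $P$ to the node $i$ of $\Omega$. Let $e_i\Omega$ be the result of attaching $e$, at level $0$. Thus $e_i\Omega$ is $\Omega_{\{i\}}$ with a singleton added at $i$.

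\begin{lemma}\label{lem:P}
Let $F$ be a planar operator, whose other inputs may hold copies of $P$. For every loop-free $\rho$,
\[
t_\rho(F\Omega)\leq\max\bigl(t_\rho(FP_i\Omega),\,t_\rho(Fe_i\Omega)\bigr).
\]
\end{lemma}

\begin{proof}
The kernel of the projection $FP_i\Omega\to F\Omega$ is filtered by copies of $Fe_i\Omega$ whose levels are lowered by one. The connecting map in the long exact sequence for $V_\rho$ also lowers the level by one.
\end{proof}

\subsection{Unary operators}

Let $1$ and $2$ be adjacent nodes of $\Omega$, and let $W$ merge them into a node $*$. Put $Z\Omega=(W\Omega)_{\{*\}}$. Thus $Z$ joins the nodes $1$ and $2$ by a black band.

\begin{proposition}\label{prop:local}
Let $\Omega$ be a bounded complex with $k$ nodes.
\begin{enumerate}
\item[(a)] If $k\geq3$, then $\mu(W\Omega)\leq\max\bigl(\mu(\Omega),\mu(\Omega_{\{1\}}),\mu(\Omega_{\{2\}})\bigr)$.
\item[(b)] If $k\geq4$, then $\mu(Z\Omega)\leq\max\bigl(\mu(\Omega),\mu(\Omega_{\{1,2\}})\bigr)$.
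\item[(c)] If $k=2$, then $\mu(W\Omega)\leq\max\bigl(\mu(\Omega)-1,\mu(\Omega_{\{1\}})\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho$ be a full smoothing of the output in cases (a) and (b), and the single arc in case (c). Apply Lemma \ref{lem:P} at node $1$, and in case (a) apply it again at node $2$. The terms containing an $e_i$ are
\[
We_1\Omega=\Omega_{\{1\}},\qquad WP_1e_2\Omega=P_*\Omega_{\{2\}},\qquad Ze_1\Omega=\Omega_{\{1,2\}}.
\]
For full $\rho$ we have $V_\rho(P_*\Omega_{\{2\}})=V_\rho(\Omega_{\{2\}})$, because the cut terms of $P_*$ have a singleton at $*$. So these terms obey the stated bounds.

It remains to bound $t_\rho(G\sigma)$, where $\sigma$ is a generator of $\Omega$, of level $\lambda$, and $G$ is $WP_1P_2$, $ZP_1$ or $WP_1$ in the three respective cases. If $1$ or $2$ is a singleton of $\sigma$, then a projector is capped and $G\sigma$ is contractible. If another node is a singleton, it remains one in every term, and $V_\rho(G\sigma)=0$. So we may assume that $\sigma$ is full.

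Suppose that $1$ and $2$ lie in one block $B$. Then the uncut term of $G\sigma$ has a white loop. Leave aside for the moment the case where $G=ZP_1$ and $B=\{1,2\}$. A term with one cut has no loops and has level $\lambda-1$. A term with two cuts has level $\lambda-2$ and at most one loop. So the only delooped summand above level $\lambda-1$ is the uncut term with its loop labelled $1$. The saddle of $P_1$ merges this loop into an arc, and acts on that summand as an identity. The summand is therefore not a cycle, and
\[
t(G\sigma)\leq\lambda-1.
\]
This proves (c), since $\phi(I)=0$.

In the case that we left aside, the uncut term contains a black annulus, and every cut term contains a black disc. The only summand above level $\lambda$ is the annulus with both loops labelled $1$. The saddle sends it to the disc labelled $1$. Hence $t(G\sigma)\leq\lambda$.

Suppose instead that $1$ and $2$ lie in different blocks. Then no term has a loop. A term with two cuts has a singleton at $*$ and does not contribute.

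Counting nodes and blocks, we find that every contribution to a full $\rho$ appears in the following table.
\[
\begin{array}{c|l|c|c}
G&\text{position of }1,2&\phi(\rho)-\phi(\sigma)&\text{bound on the level}\\ \hline
WP_1P_2&\text{different blocks, no cut}&1/2&\lambda\\
&\text{different blocks, one cut}&-1/2&\lambda-1\\
&\text{one block}&-1/2&\lambda-1\\ \hline
ZP_1&\text{different blocks, no cut}&0&\lambda\\
&\text{different blocks, one cut}&-1&\lambda-1\\
&\text{one block, }|B|\geq3&-1&\lambda-1\\
&\text{one block, }|B|=2&0&\lambda
\end{array}
\]
Since $0\leq\theta\leq1$, every row gives $t_\rho(G\sigma)-\theta\phi(\rho)\leq\lambda-\theta\phi(\sigma)\leq\mu(\Omega)$.
\end{proof}

\begin{lemma}\label{lem:white}
The number $\kappa(W\Omega)$ is the maximum of the numbers $\mu(W(\Omega_S))$ and $\mu(Z(\Omega_S))$. Here $S$ avoids the nodes $1$ and $2$, and $Z$ is used only when $\Omega_S$ has at least four nodes. Consequently $\kappa(W\Omega)\leq\kappa(\Omega)$.
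\end{lemma}

\begin{proof}
The only terms in the definition of $\kappa(W\Omega)$ that are not listed are those where a single node, other than $*$, is left uncapped. As $t$ does not depend on the basepoint, we may leave $*$ uncapped instead. The inequality now follows from Proposition \ref{prop:local}.
\end{proof}

\subsection{Binary operators}

\begin{lemma}\label{lem:binary}
If $W$ merges a node of $\Omega'$ with a node of $\Omega''$, then
\[
\kappa\bigl(W(\Omega'\sqcup\Omega'')\bigr)\leq\kappa(\Omega')+\kappa(\Omega'').
\]
\end{lemma}

\begin{proof}
Put $\Omega=\Omega'\sqcup\Omega''$ and use the first statement of Lemma \ref{lem:white}. Black caps do not increase $\kappa$, so we may absorb $S$ into the two factors. It is then enough to bound $\mu(W\Omega)$, and also $\mu(Z\Omega)$ when $\Omega$ has at least four nodes.

Suppose that one factor, say $\Omega''$, has a single node. Then $W\Omega$ is filtered by copies of $\Omega'$, and $Z\Omega$ by copies of $\Omega'$ with one node capped. The levels of these copies are raised by at most $t(\Omega'')=\kappa(\Omega'')$, and the bound follows.

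Otherwise $\Omega$ has at least four nodes. By Proposition \ref{prop:local}(a) and (b), it suffices to bound $\mu(\Theta'\sqcup\Theta'')$, where $\Theta'$ and $\Theta''$ are $\Omega'$ and $\Omega''$ with at most one node capped in each. The generators of $\Theta'\sqcup\Theta''$ are the unions $\sigma'\sqcup\sigma''$ of generators. Such a union is full exactly when both parts are full, and then both the level and $\phi$ are additive. Thus
\[
\mu(\Theta'\sqcup\Theta'')\leq\mu(\Theta')+\mu(\Theta'')\leq\kappa(\Omega')+\kappa(\Omega'').\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

\begin{proof}
It suffices to treat the basic operators. A black cap does not increase $\kappa_\theta$, by definition. White caps are covered by Lemma \ref{lem:white}, and binary operators by Lemma \ref{lem:binary}.
\end{proof}

\begin{corollary}\label{cor:coherent}
The number $\kappa_0(\Omega)$ is the highest level of a generator of $\Omega$ or of any of its partial closures. Hence $\Omega$ is coherently diagonal if and only if $\kappa_0(\Omega)+\kappa_0(\Omega^\vee)\leq0$.
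\end{corollary}

\begin{proof}
For a partial closure $U\Omega$, Lemma \ref{lem:caps}(a) and Theorem \ref{thm:sub} give $t(U\Omega)\leq\kappa_0(U\Omega)\leq\kappa_0(\Omega)$. Equality holds for some $\Omega_S$, by the definition of $\kappa_0$. Dually, the lowest level is $-\kappa_0(\Omega^\vee)$.
\end{proof}

The sum in this corollary is subadditive, which recovers \cite[Theorem 2]{BB}. Taking $\theta=1$ instead gives a larger class with the same consequence for links.

\begin{corollary}\label{cor:M}
Let $\mathcal M$ be the class of bounded complexes with $\kappa_1(\Omega)\leq0$ and $\kappa_1(\Omega^\vee)\leq0$. It contains the coherently diagonal complexes of level $0$. It is closed under alternating planar diagrams, reflection, duality and direct sums. Its members with one node have all their generators at level $0$. \qed
\end{corollary}

\section{Rings and doubles: proof of Theorem \ref{thm:growth}}\label{sec:growth}

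Part (a) follows from Theorem \ref{thm:sub}, because $\kappa_1(\overline\Omega)=\kappa_1(\Omega)$ and because $\kappa_1=t$ for complexes with one node. For parts (b) and (c) we may assume that $\Omega$ is not contractible. In both, the following lemma provides a cycle, and the work lies in showing that it forces homology of high level.

\begin{lemma}\label{lem:socle}
Suppose that, in a state of a closed diagram, the arcs of a loop-free input $\sigma$ lie on distinct circles. Then every basic cobordism leaving $\sigma$, other than the identity, annihilates the labelling of all circles by $x$.
\end{lemma}

\begin{proof}
Such a cobordism either is an identity with dots, or has a component which contains two arcs of $\sigma$. In either case some component of the closed-up cobordism receives two factors of $x$.
\end{proof}

\subsection{Rings}

\begin{proof}[Proof of Theorem \ref{thm:growth}(b)]
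Put $\kappa=\kappa_1(\Omega)$, and let $\Theta$ be the reduced form of a complex $\Omega_S$ with $\mu_1(\Omega_S)=\kappa$. If $\Theta$ has one node, a connected sum of $N$ copies has $t=N\kappa$.

Otherwise, call a generator of $\Theta$ \emph{extremal} if it is full and satisfies $\lambda-\phi=\kappa$. Choose an extremal generator $v$ of least homological degree $r$. As $\Theta$ has at most five nodes, the number $b$ of blocks of $v$ is $1$ or $2$. So we can divide the nodes into two intervals, each of which meets every block.

Place $N$ discs in a ring on the sphere, holding $\Theta$ and $\overline\Theta$ alternately. Join neighbouring discs by black bands, each node to its mirror image, using the two intervals alternately around the ring. Insert one copy of $P$ in every band, choose a basepoint, and let $C$ be the reduced Khovanov complex of the result.

\emph{Step 1: a cycle.} Take $v$ or its reflection in every disc, take $I$ in every band, and label all circles by $x$. Call this element $z$. Each circle consists of copies of a single arc of $v$, so Lemma \ref{lem:socle} applies in every disc. Since $v$ is full, the two sides of a band also lie on different circles. Hence $z$ is a cycle.

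The black surface of this state has $b$ components and Euler characteristic $-N\phi(v)$. So there are $N\phi(v)+b+1$ white regions. By (\ref{eq:closed}), $z$ has level $N\kappa-b$. Its homological degree is $Nr$.

\emph{Step 2: an estimate.} Filter $C$ by the sum of the homological degrees in the $N$ discs. The associated graded complex is the direct sum of the complexes $C(v_1,\dots,v_N)$, which have one generator $v_i$ in each disc and $P$ in each band.

If some $v_i$ is not full, a projector is capped, and the unreduced complex is acyclic. Then $C(v_1,\dots,v_N)$ is acyclic as well: otherwise a generator of least degree of the one-node complex, labelled $x$, would survive in its closure.

If all the $v_i$ are full, we claim that the homology of $C(v_1,\dots,v_N)$ lies at levels at most
\begin{equation}\label{eq:E1}
\sum_i\bigl(\lambda(v_i)-\phi(v_i)\bigr)-1.
\end{equation}
In any given homological degree, we may replace each $P$ by a long chain of $n$ bad crossings, with levels lowered by $n$. Let $\Gamma$ be the graph whose vertices are the blocks of the $v_i$ and whose edges are the bands, so that $\chi(\Gamma)=-\sum\phi(v_i)$. Set aside the shift $\sum\lambda(v_i)$.

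Each component $\Gamma_j$ of $\Gamma$ gives a connected link diagram. Its loop-free states are the spanning trees of a subdivision of $\Gamma_j$, and each of them omits $1-\chi(\Gamma_j)$ edges. By Theorem \ref{thm:states}, its homology lies at level $\chi(\Gamma_j)-1$. Now (\ref{eq:split}) bounds the whole diagram by $\chi(\Gamma)-1$, which proves the claim.

\emph{Step 3: the cycle survives.} The step of the filtration that contains $z$ vanishes in degrees below $Nr$. So if $z$ were a boundary, some $C(v_1,\dots,v_N)$ would have homology in degree $Nr-1$ and at level $N\kappa-b+1$. For $b=1$ this contradicts (\ref{eq:E1}). For $b=2$, (\ref{eq:E1}) forces every $v_i$ to be extremal, and then $C(v_1,\dots,v_N)$ vanishes in degrees below $Nr$. Hence $C$ has homology at a level of at least $N\kappa-2$.

\emph{Step 4: removing the projectors.} Now filter $C$ by the degrees in the copies of $P$. The quotients are sums of rings in which some number $j$ of bands is cut, with levels lowered by $j$. So one of these cut rings $L$ has $t(L)\geq N\kappa-2+j$. It has at most $j+1$ components $L_i$, and (\ref{eq:split}) gives $\sum t(L_i)\geq N\kappa-2$. A connected sum of the $L_i$ is an alternating planar composition of $N$ copies of $\Omega$ and $\overline\Omega$, and it has $t\geq N\kappa-2$.
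\end{proof}

\subsection{Doubles}

The \emph{double} $\Theta\cup\overline\Theta$ is the closed diagram with $\Theta$ in one hemisphere and its reflection in the other.

\begin{proposition}\label{prop:double}
Let $\F=\F_2$ and let $\Theta$ be bounded. If a generator $v$ of $\Theta$ has $w(v)$ white regions, then
\[
t(\Theta\cup\overline\Theta)\geq2\lambda(v)-w(v)+1.
\]
\end{proposition}

\begin{proof}
Let $\Theta$ be reduced, with $k$ nodes. Write $\ell(v)$ for the right-hand side. We may assume that $v$ maximizes it, and we put $\ell=\ell(v)$.

Take one of the $2k$ endpoints on the equator as the basepoint, and let $(C,d)$ be the reduced Khovanov complex of the double. It has a basis of pairs $(u,u')$ of generators, together with a labelling of the circles of $u\cup\overline{u'}$. Reflection in the equator gives an involution $\iota$ which permutes this basis. It commutes with $d$, since there are no signs. Its fixed basis elements are exactly those with $u=u'$, because each of the $k$ circles of $u\cup\overline u$ is symmetric.

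For an endpoint $p$, let $X_p$ multiply the label of the circle through $p$ by $x$. These maps lower the level by one and square to zero. They commute with $d$, with $\iota$ and with each other. Introduce variables $y_p$ of level $0$, and put
\[
\widetilde C=C\otimes\F_2[y_1,\dots,y_{2k}],\qquad
\partial=d+\sum_py_pX_p,\qquad \Delta=\partial+1+\iota.
\]
Then $\partial^2=\Delta^2=0$. Let $z$ be the pair $(v,v)$ with all labels $x$. It has level $\ell$, by (\ref{eq:closed}). Lemma \ref{lem:socle} gives $dz=0$, and clearly $X_pz=0$ and $\iota z=z$.

We claim that $z$ is not a $\Delta$-boundary. Consider the spectral sequence of the finite filtration of $(\widetilde C,\Delta)$ by level. Its differential $d_0$ is $1+\iota$, so $E_1$ is the free $\F_2[y]$-module on the fixed basis elements. The map $d$ changes only one member of a pair $(u,u)$, so it induces zero on $E_1$. Thus $d_1=\sum y_pX_p$.

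For each $u$, this is the Koszul complex of the $k-1$ linear forms $y_p+y_{p'}$, one for each unmarked arc $pp'$ of $u$. These forms are linearly independent. So the homology is a nonzero cyclic module, generated by the labelling of all circles by $x$, and it lies at level $\ell(u)\leq\ell$. Hence $z$ is nonzero in $E_2$, and $E_2$ vanishes above level $\ell$. The later differentials lower the level, so none of them hits $z$. This proves the claim.

Suppose now that $(C,d)$ had no homology at levels $\geq\ell$. The same would be true of $(\widetilde C,\partial)$. To see this, give $y_p$ quantum degree $2$. Then $\widetilde C$ is finite-dimensional in each quantum degree, and we may filter by the degree in $y$.

We could therefore solve successively
\[
\partial a_1=z,\qquad\partial a_{i+1}=(1+\iota)a_i,
\]
with $a_i$ at level $\ell+i$, since each right-hand side is a $\partial$-cycle. Levels are bounded, so $a_i=0$ for large $i$. Then $z=\Delta(\sum a_i)$, which contradicts the claim.
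\end{proof}

\begin{lemma}\label{lem:chain}
Let $\Theta$ have $j\geq2$ nodes, and join $M$ copies of it in a row by single bands. The result has $M(j-2)+2$ nodes, and $t_{\one}=M\,t_{\one}(\Theta)$.
\end{lemma}

\begin{proof}
Take $\Theta$ reduced. When a band joins two loop-free smoothings with at least two nodes each, the remaining nodes form a single block only if both smoothings are $\one$. In that case no loop appears. So $V_{\one}$ of the row is $V_{\one}(\Theta)^{\otimes M}$, with zero differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(c)]
Put $m=t(\Omega)$ and $N=2M$. By Lemma \ref{lem:caps}(b), some partial closure $\Theta$ of $\Omega$, with $j\leq k$ nodes, has $t_{\one}(\Theta)=m$. If $j=1$, take a connected sum of $N$ copies.

Otherwise, a row of $M$ copies has a generator $\one$ of level $Mm$, with $M(j-2)+2$ white regions. By Proposition \ref{prop:double}, the double of this row has
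\[
t\geq2Mm-M(j-2)-1\geq N\Bigl(m-\frac{k-2}2\Bigr)-1.\qedhere
\]
\end{proof}

\section{Stably thin tangles and the converse theorem}\label{sec:thin}

\subsection{The position of the diagonal}

The definition of stable thinness does not say on which diagonal each link lies. In fact the diagonal is forced.

\begin{proposition}\label{prop:position}
Let $T$ be stably thin, and let $\ell$ be the level of the link obtained by capping all its nodes. Then every connected closed diagram filled with $N$ copies of $T$ and $\overline T$ has its reduced homology at level $N\ell$.
\end{proposition}

\begin{proof}
To a closed diagram filled with copies of $T$ and $\overline T$, assign the sum of the levels of its connected components. Each component is thin, and a crossingless circle has level $0$. We show that this sum does not change when we cut the band next to a node, that is, when we replace $I$ by $e$ there. This suffices, because after cutting at every node the sum is $N\ell$.

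If the cut disconnects a component, then that component was the connected sum of the two pieces, and the levels add. Otherwise the cut turns a connected diagram $L$ into a connected diagram $L'$. Fix a common basepoint. Let the two reduced homologies have levels $a,a'$ and dimensions $n,n'$. The reduced Khovanov homology of a link never vanishes, so $n,n'>0$.

Suppose that $a-a'$ is even and nonzero. Insert a good crossing at the place of the cut. The result is a cone between the complexes of $L$ and $L'$. The connecting map lowers the level by one, so it is zero. The new link then has homology at both levels $a$ and $a'$, which contradicts stable thinness.

Suppose that $a-a'$ is odd. Insert instead $n'$ parallel chains, each made of $n$ good crossings in series. By Theorem \ref{thm:states}, this tangle has $n'n^{n'-1}$ generators $I$ and $n^{n'}$ generators $e$, all at level $0$. The Euler characteristic of the new link with respect to the level is therefore
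\[
\pm\bigl(n'n^{n'-1}\cdot n-n^{n'}\cdot n'\bigr)=0.
\]
This is impossible for a thin link. Hence $a=a'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Put $\Omega=\Kh(T)$. By Theorem \ref{thm:sub}, the quantity $\kappa_1(\Theta)+\kappa_1(\Theta^\vee)$ is subadditive. It is unchanged by reflection and vanishes for a good crossing. For a complex with one node, it is the difference between the highest and the lowest level. This proves the first statement of (c). Since $\kappa_1\leq\kappa_0$, Corollary \ref{cor:coherent} then gives the ``only if'' part of (a).

Now let $T$ be stably thin. Shift the levels of $\Omega$ by $-\ell$, with $\ell$ as in Proposition \ref{prop:position}. Then $\tau_N(\Omega)=\tau_N(\Omega^\vee)=0$ for all $N$.

If $k\leq5$, Theorem \ref{thm:growth}(b) with $N\to\infty$ gives $\kappa_1(\Omega)\leq0$ and $\kappa_1(\Omega^\vee)\leq0$. This completes (c).

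If $k\leq3$, then every full smoothing that occurs has $\phi\leq1/2$. Levels are integers, so these two inequalities imply $\kappa_0(\Omega)\leq0$ and $\kappa_0(\Omega^\vee)\leq0$. By Corollary \ref{cor:coherent}, this completes (a).

Finally, for $\F=\F_2$ and any $k$, Theorem \ref{thm:growth}(c) bounds both $t(\Omega)$ and $t(\Omega^\vee)$ by $(k-2)/2$. So every generator has $|\lambda|\leq\lfloor k/2\rfloor-1$, which is (b).
\end{proof}

\begin{corollary}
A tangle with four or six ends has a coherently diagonal complex over $\Z$ if and only if it is stably thin over every prime field.
\end{corollary}

\begin{proof}
One direction follows by changing coefficients. For the other, the universal coefficient theorem shows that the level $\ell$ is the same over all prime fields. It also shows that, for each partial closure, each integral complex $V_\sigma$ has free homology, concentrated at level $\ell$. Such a complex is the direct sum of its homology and of complexes $\Z\xrightarrow{1}\Z$. Gaussian elimination removes the latter.
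\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:star}
Let $T_0$ be the tangle with two nodes whose black graph has three parallel branches between the nodes:
\begin{itemize}
\item one bad edge;
\item two good edges in series;
\item one good edge in series with two parallel good edges.
\end{itemize}
Cap either node. The resulting link is the closure of a sum of two rational tangles, so it is a two-bridge link. It has seven loop-free states at level $0$ and six at level $1$, so its determinant is $1$. It is therefore the unknot, and its one generator has level $0$.

Let $Y_k$ be the star formed by attaching $k$ copies of $T_0$ to a central black region. It has $k$ nodes. For $k\geq2$, capping a node gives a complex equivalent to that of $Y_{k-1}$, with the same levels.

The only full smoothing that occurs in $Y_k$ is $\one$. For $k\geq2$ the state $s_0$ is adequate and has no white loops, so Theorem \ref{thm:states} gives $t=t_{\one}=k$. Hence
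\[
\kappa_1(\Kh(Y_k))=\max_{2\leq j\leq k}\Bigl(j-\frac{j-2}2\Bigr)=\frac k2+1=t(\Kh(Y_k))-\frac{k-2}2.
\]
So the slopes in Theorem \ref{thm:growth}(a) and (c) agree for every $k\geq2$. Although $Y_k$ reaches level $k$, each copy of it can contribute only $k/2+1$ to the top level of a link.

For $\theta>1$, the definition of $\kappa_\theta$ would give $\kappa_\theta(\Kh(Y_3))=\max(3-\theta/2,2)<5/2$. By Theorem \ref{thm:growth}(b), Theorem \ref{thm:sub} therefore fails for every $\theta>1$, over every field.
\end{example}

\begin{example}\label{ex:cone}
We construct a member of the class $\mathcal M$ of Corollary \ref{cor:M} which has four nodes and is not diagonal. The complexes of one and of three good crossings in series are
\[
A=\bigl[e\xrightarrow{\ s\ }I\bigr],\qquad
A'=\bigl[e\xrightarrow{x_1+x_2}e\xrightarrow{x_1-x_2}e\xrightarrow{\ s\ }I\bigr].
\]
Both start in degree $0$ and lie at level $0$. Define $u\colon A\to A'$ to be the identity in degree $0$ and the saddle $I\to e$ in degree $1$. It is a chain map, because $s^2=x_1+x_2$ on $e$ and $(x_1-x_2)s=0$. (It is a finite form of the periodicity map of the projector, studied in \cite{Hog}.)

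When a node is capped, each of $A$ and $A'$ has a single generator, namely its first term with the loop labelled $x$. So $u$ becomes a homotopy equivalence.

Let $X$ be the star with four legs $A$. Let $X_i$ be the same star with its $i$th leg replaced by $A'$, and let $u_i\colon X\to X_i$ be induced by $u$. These stars are coherently diagonal of level $0$. Put
\[
\Lambda=\operatorname{Cone}\bigl((u_1,u_2,u_3,u_4)\colon X\to X_1\oplus X_2\oplus X_3\oplus X_4\bigr),
\]
in which $X$ lies at level $1$ and the $X_i$ at level $0$. No partial closure of $\Lambda$ has a generator of negative level, so $\kappa_1(\Lambda^\vee)\leq0$.

If $i\in S$, then $(u_i)_S$ is a homotopy equivalence, so $\Lambda_S$ lies at level $0$. The only full smoothing in $\Lambda$ itself is $\one$. The space $V_{\one}(X)$ has dimension one, and $V_{\one}(u_i)=0$ for each $i$. Hence $t_{\one}(\Lambda)=1=\phi(\one)$, and $\kappa_1(\Lambda)=0$. So $\Lambda$ belongs to $\mathcal M$, although it has generators $\one$ at both levels $0$ and $1$.

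By Lemma \ref{lem:chain}, a row of $M$ copies of $\Lambda$ is a member of $\mathcal M$ with $2M+2$ nodes and a generator of level $M$. Attaching a good crossing by a binary basic operator adds one node and keeps a generator of that level. Now take the direct sum of either complex with its dual, rotated so that the shadings match.

For every $k\geq4$, this gives a member of $\mathcal M$ with $k$ nodes and with generators at both levels $\pm(\lfloor k/2\rfloor-1)$. By Corollary \ref{cor:M}, all the one-node compositions of this complex, its reflection and good crossings lie at level $0$. So the count in Theorem \ref{thm:main}(b) cannot be lowered for abstract complexes.
\end{example}

\end{document}
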